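\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\C}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\GQ}{G^{\mathrm Q}}
\newcommand{\bs}{\mathsf b}
\newcommand{\ws}{\mathsf w}
\newcommand{\Fs}{\mathsf F}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Frustrated 2D Ising models in arbitrary genus:\\ classification and phase transition}
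\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify all periodic Ising models with non-zero real coupling constants on isoradial graphs, with no assumption on the spectral curve. They are the dimer models of Fock whose spectral datum is real and satisfies a Prym condition and explicit sign conditions. This extends the generic genus~1 classification of de Tili\`ere and Rey, and the ferromagnetic classification of George. We also prove that, on every periodic planar graph and for all signs of the couplings, the spectral curve meets the unit torus in at most one point, which is a real node. This gives an exact equation for the critical temperatures of frustrated models, and shows that a model with an irreducible spectral curve is critical if and only if the genus is even. As applications, we prove the second order phase transition conjectured by de Tili\`ere and Rey, and we show that their maximality theorem fails in genus~2.
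\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be an infinite, connected, simple, $\ZZ^2$-periodic planar graph whose faces are bounded discs. Let $F$ be its set of faces and $G_n=G/n\ZZ^2$. Edges carry periodic \emph{coupling constants} $J_e\in\RR\setminus\{0\}$. The partition function and the \emph{free energy} of the Ising model are
\[
Z(G_n)=\sum_{\varsigma\in\{\pm1\}^{V_n}}\exp\Bigl(\sum_{e=vv'\in E_n}J_e\varsigma_v\varsigma_{v'}\Bigr),
\qquad
\Fs(J)=\lim_{n\to\infty}\frac1{n^2}\log Z(G_n).
\]
They are governed by the $|J_e|$ and by the \emph{frustration function} $\delta_f=\prod_{e\in\partial f}\sgn J_e$. Bosonization \cite{Dub} attaches to the model a dimer model with real weights on a bipartite graph $\GQ$, the \emph{Ising-dimer model}. We denote by $P(z,w)$ its characteristic polynomial and by $\C=\{P=0\}\subset(\CC^*)^2$ its \emph{spectral curve}.

\paragraph{Historical perspective.}
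For positive couplings, $\C$ is a Harnack curve by the theorem of Kenyon and Okounkov \cite{KO}. Li \cite{Li12,Li14} and Cimasoni and Duminil-Copin \cite{CDC} deduced that $P$ has at most one zero on the unit torus $\TT^2=\{|z|=|w|=1\}$, and obtained an equation for the critical temperature. George \cite{Geo} classified these ferromagnetic models in every genus by symmetric Harnack curves and points of their Prym varieties. Genus~1 gives the $Z$-invariant model of Baxter \cite{Bax,BdTR}.

With frustration the Harnack property is lost. Particular lattices have been solved since the work of Wannier \cite{Wan} and Houtappel \cite{Hou}; see \cite{AU} for a rigorous treatment of the triangular lattice, and \cite{BC} for a recent search for zeros of $P$ on several antiferromagnetic lattices. For cylinders of finite width, Li \cite[Theorem 1.1]{Li14} excluded non-real zeros on the unit circle without assuming ferromagnetism.

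The closest work is that of de Tili\`ere and Rey \cite{dTR}. They treat isoradial graphs whose spectral curve is irreducible, generic and of genus~1. Using the weights of Fock \cite{Fock}, they find three possible forms for the couplings:
\begin{equation}\label{eq:table}
\sinh 2|J_e|=|\operatorname{sc}(u_e|k)|,\qquad k'|\operatorname{sc}(u_e|k)|,\qquad\text{or}\qquad \tfrac{k'}{k}|\operatorname{nc}(\re u_e|k)|,
\end{equation}
where $u_e$ is $2K(k)$ times a difference of train-track angles. They also prove that the curve is then maximal. They conjecture that $k=0$ is a second order phase transition in the first two cases, ask whether the amoeba has a hole for $k\ne0$, and point out that no analogue of \cite{Li12,CDC} is known for frustrated models.

\paragraph{Main contributions.}
Fock's dimer model is built from a compact Riemann surface $\Sigma$ of genus $g$, an angle $\alpha(T)\in\Sigma$ for each oriented train-track $T$, and a line bundle $\cL$ of degree $g-1$. We call this a \emph{smooth datum}. Section~\ref{sec:fock} extends the construction to \emph{data} carried by singular or non-reduced curves. The model has face-weights $Y_e,Y_v,Y_f$, indexed by the edges, vertices and faces of $G$. For a smooth datum, our three conditions read as follows; the general form is Definition~\ref{def:PRS}.
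\begin{itemize}
\item[(P)] A holomorphic involution $\sigma$ of $\Sigma$ exchanges the angles of the two orientations of every train-track, and $\cL\otimes\sigma^*\cL$ is the canonical bundle.
\item[(R)] An anti-holomorphic involution $\kappa$ of $\Sigma$ fixes every angle and the class of $\cL$.
\item[(S)] $Y_e<0$ for every edge $e$, and $Y_v<0$ for every vertex $v$.
\end{itemize}

\begin{thm}\label{thm:main}
Let $G$ be a periodic isoradial graph.
\begin{enumerate}
\item Up to gauge equivalence, the Ising-dimer models with periodic non-zero real couplings are exactly Fock's dimer models of the periodic data satisfying \emph{(P)}, \emph{(R)} and \emph{(S)}. Every Ising model comes from such a datum on its own compactified spectral curve. The correspondence is $\sinh^2 2J_e=-Y_e$ and $\delta_f=-\sgn Y_f$.
\item Consider a smooth periodic datum of any genus $g\ge0$, such that $\Sigma$ normalizes the spectral curve. Its dimer model is gauge equivalent to an Ising-dimer model if and only if this datum satisfies \emph{(P)}, \emph{(R)} and \emph{(S)}. In the notation of~\eqref{eq:Ytheta},
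\[
\sinh^2 2J_e=\frac{E(\alpha,\beta)\,E(\sigma\alpha,\sigma\beta)}{E(\alpha,\sigma\beta)\,E(\beta,\sigma\alpha)}\;\frac{\theta_v\,\theta_{v'}}{\theta_f\,\theta_{f'}}.
\]
\item For an Ising model as in Point 2, $\sigma\kappa$ has no fixed point. The involution $\sigma$ has no fixed point if $g$ is odd, and two fixed points exchanged by $\kappa$ if $g$ is even.
\end{enumerate}
\end{thm}

Point 2 applies in particular whenever the compactified spectral curve is smooth. For given $(\Sigma,\sigma)$, the line bundles allowed by (P) form finitely many translates of the Prym variety, which has dimension $\lfloor g/2\rfloor$. This is why only finitely many cases appear in~\eqref{eq:table}.

Point 3 comes from our second theorem, which does not need isoradiality. For $a,b\in\{0,1\}$, let $Z_{ab}$ be the partition function of $G_1$ with periodic ($0$) or antiperiodic ($1$) boundary conditions in the two directions, and set
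\[
m(J)=Z_{00}+Z_{01}+Z_{10}+Z_{11}-2\max_{a,b}Z_{ab}.
\]
We call the model \emph{critical} if $m(J)=0$.

\begin{thm}\label{thm:phase}
Let $G$ be any periodic planar graph as above, with non-zero real couplings.
\begin{enumerate}
\item If the model is not critical, then $P>0$ on $\TT^2$. If it is critical, then $P$ is positive on $\TT^2$ except at one point. This point belongs to $\{\pm1\}^2$, and the Hessian of $P|_{\TT^2}$ is positive definite there.
\item The free energy is real analytic at every non-critical $J$. Near a critical one,
\[
\Fs(J)=A(J)-B(J)\,m(J)^2\log|m(J)|,
\]
with $A,B$ real analytic and $B>0$. The singularities of $\beta\mapsto\Fs(\beta J)$ on $(0,\infty)$ are exactly the roots of $m(\beta J)=0$, and there are finitely many.
\item If $\C$ is irreducible, the model is critical if and only if the geometric genus of $\C$ is even.
\end{enumerate}
\end{thm}

Returning to genus 1, we remove the genericity assumptions of \cite{dTR} and answer their open questions 2(a), 2(b) and 4.

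\begin{cor}\label{cor:genus1}\leavevmode
\begin{enumerate}
\item The classification \cite[Theorem 1]{dTR} holds for every genus 1 Fock model whose torus normalizes the spectral curve, with no condition on the modulus, the angles or the singularities. The torus is maximal.
\item Consider a periodic Ising model of this classification, in which train-tracks of different directions have different angles. For $0<k<1$, we have $P>0$ on $\TT^2$, so that the amoeba has a hole and the free energy is analytic. In the first two cases of~\eqref{eq:table}, the model is critical at $k=0$, and $\Fs=A(k^2)-B(k^2)\,k^4\log k$ near $k=0$, with $A,B$ analytic and $B(0)>0$.
\end{enumerate}
\end{cor}

Maximality does not extend beyond genus 1: Section~\ref{sec:example} gives a critical model whose curve has genus~2 and a single oval.

Several ingredients are borrowed. The orthogonal form of the Kasteleyn matrix is the network model of the physics literature \cite{CF}. The function $H$ of Section~\ref{sec:torus} is that of Smirnov and Chelkak--Smirnov \cite{CS}, and Lemma~\ref{lem:max} is the half of Chelkak's maximum principle \cite[Proposition 2.10]{Che} that survives frustration. Prym conditions appear in \cite{Geo}, and earlier for symmetric quadrilateral lattices in \cite{Dol}. Our data on singular curves are a concrete form of the spectral sheaves on toric stacks of \cite{TWZ,GGK}.

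The following questions are not settled here.
\begin{enumerate}
\item Condition (S) is a system of explicit inequalities, as is its counterpart in \cite{dTR}. We do not describe its set of solutions in the real Prym variety.
\item Our phase transition is a singularity of the free energy. We do not relate it to the number of Gibbs measures.
\end{enumerate}

\paragraph{Outline of the paper.}
Section~\ref{sec:background} fixes notation. Section~\ref{sec:torus} locates the zeros of $P$ on the unit torus. Section~\ref{sec:fock} defines Fock's dimer model on an arbitrary curve and shows that every periodic model on $\GQ$ is of this form. Section~\ref{sec:classification} proves the classification, Section~\ref{sec:phase} treats the phase transition, and Section~\ref{sec:example} contains the example.

\section{Background}\label{sec:background}

This section describes the Ising-dimer model in the gauge used throughout, and collects the facts that we quote.

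\subsection{The Ising-dimer model}

A \emph{corner} is an incidence $c=(v,f)$ between a vertex and a face. Let $h$ be an oriented edge with origin $v$ and underlying edge $e$. We write $\bar h$ for its reversal, and $h^-,h^+$ for the corners at $v$ on the right and on the left of $h$. The graph $\GQ$ has a black vertex $\bs_c$ and a white vertex $\ws_c$ for each corner. Its edges are the $\ws_c\bs_c$, the $\ws_{h^+}\bs_{h^-}$ and the $\ws_{h^+}\bs_{\bar h^-}$. Its faces are the vertices $v$ of $G$, the faces $f$ of $G$, and one square $y_e$ for each edge $e$.

A \emph{Kasteleyn matrix} is a matrix $K(\ws,\bs)$ whose non-zero entries are exactly the edges of $\GQ$. \emph{Gauge equivalence} is multiplication of rows and columns by non-zero constants. We may always arrange $K(\ws_c,\bs_c)=1$, and then write $K=I-U$ with $U$ indexed by corners. The gauge class is determined by
\[
Y_e=\frac{U(h^+,\bar h^-)\,U(\bar h^+,h^-)}{U(h^+,h^-)\,U(\bar h^+,\bar h^-)},\qquad
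Y_v=\prod_{h\text{ out of }v}U(h^+,h^-),\qquad
Y_f=\prod_{f\text{ left of }h}U(h^+,\bar h^-),
\]
which are the usual face-weights up to sign and inversion.

Define $\vartheta_e\in(-\frac\pi2,\frac\pi2)\setminus\{0\}$ by $\tan\vartheta_e=\sinh 2J_e$. The \emph{Ising-dimer model} is given by
\[
U(h^+,h^-)=\eps_h\cos\vartheta_e,\qquad U(h^+,\bar h^-)=\eps_h\eta_h\sin\vartheta_e,
\]
where $\eps_h,\eta_h$ are periodic Kasteleyn signs. This means that $\eta_{\bar h}=-\eta_h$, that $\prod\eps_h=-1$ around each vertex, and that $\prod\eps_h\eta_h=-1$ around each face. Hence $U$ is real orthogonal, and
\begin{equation}\label{eq:YIsing}
Y_e=-\sinh^22J_e,\qquad Y_v=-\prod_{e\ni v}\cos\vartheta_e,\qquad Y_f=-\prod_{e\in\partial f}\sin\vartheta_e.
\end{equation}
A \emph{solution} is a function $X$ on corners with $X=UX$.

\subsection{The characteristic polynomial}

For $p\in\ZZ^2$, write $\chi^p=z^{p_1}w^{p_2}$. Let $\gamma_1,\gamma_2$ be closed paths in $G_1^*$ forming a homology basis, and let $\nu(h)\in\ZZ^2$ be their algebraic numbers of crossings with $h$. We choose them so that $\nu$ sums to $p$ along any path from $v$ to $v+p$. Multiplying $U(h^+,\bar h^-)$ by $\chi^{\nu(h)}$ gives a finite matrix $U(z,w)$, and
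\[
P(z,w)=\det\bigl(I-U(z,w)\bigr).
\]
The kernel of $I-U(z,w)$ is the space of \emph{Bloch solutions}, those with $X(c+p)=\chi^pX(c)$.

For an Ising model, $U(z,w)$ is the product of a signed permutation matrix and of $2\times2$ blocks of determinant $1$. The first factor has determinant $\prod_v(-1)^{\deg v}=1$. Therefore
\begin{equation}\label{eq:SU}
U(z,w)\in SU(2|E_1|)\quad\text{for }(z,w)\in\TT^2.
\end{equation}
It follows that $P$ is real on $\TT^2$. As $P$ has real coefficients, $P(1/z,1/w)=P(z,w)$.

By \cite[Theorem 3.1]{CDC}, $P$ is $2^{|V_1|}\prod_e(1+\tanh^2J_e)^{-1}$ times the Kac--Ward determinant, after possibly changing the signs of $z$ and $w$. The values of that determinant on $\{\pm1\}^2$ are given by \cite[Proposition 2.1]{CDC}. Both statements are polynomial identities in the $\tanh J_e$, so they hold for real couplings. With the high temperature expansion of the $Z_{ab}$, they give
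\begin{equation}\label{eq:Z}
P\bigl((-1)^a,(-1)^b\bigr)=\frac{(Z_{00}+Z_{01}+Z_{10}+Z_{11}-2Z_{ab})^2}{2^{|V_1|+2}\prod_{e\in E_1}\cosh 2J_e}.
\end{equation}

\subsection{Train-tracks and the discrete Abel map}\label{sec:tracks}

The quad-graph of $G$ has vertex set $V\cup F$, and its edges are the corners. The graph $G$ is \emph{isoradial} if the train-tracks of the quad-graph do not self-intersect and any two cross at most once \cite{KS}. Any two vertices of the quad-graph are then joined by a path crossing each train-track at most once, and $\GQ$ is minimal \cite[Section 4.1.1]{dTR}.

A \emph{track} is a train-track with a transverse orientation, or equivalently a zig-zag path of $\GQ$. The opposite of $T$ is denoted by $T'$. For $c=(v,f)$, let $T_c$ be the track through $c$ oriented from $v$ to $f$. The \emph{direction} $s$ of a track is the primitive linear form $\langle s,\cdot\rangle$ on $\ZZ^2$ given by intersection with its projection on the torus. Let $\cS$ be the set of directions, $N_s$ the number of tracks of $G_1$ with direction $s$, and $s_c$ the direction of $T_c$.

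Tracks of direction $s$ are disjoint. We number them $(T^s_j)_{j\in\ZZ}$ in order, with a base vertex $v_0$ between $T_0^s$ and $T_1^s$. The \emph{discrete Abel map} $d$ takes values in $\ZZ^{\cS}$, whose basis we denote by $(\one_s)$. We set $d_s=j$ on the faces and vertices of $\GQ$ between $T_j^s$ and $T^s_{j+1}$. On $T_j^s$, we set $d_s=j$ at black vertices and $d_s=j-1$ at white ones. For $c=(v,f)$,
\begin{equation}\label{eq:abel}
d(\bs_c)=d(v)+\one_{s_c}=d(f)+\one_{-s_c},\qquad d(\ws_c)=d(v)-\one_{-s_c}=d(f)-\one_{s_c}.
\end{equation}
Each vertex of $\GQ$ lies on three tracks with distinct directions $s$, and the three adjacent faces have Abel map $d(\bs)-\one_s$, resp.\ $d(\ws)+\one_s$. Each edge $\ws\bs$ lies on two tracks, with directions $s\neq s'$, and $d(\bs)=d(\ws)+\one_s+\one_{s'}$. Translation by $p$ adds the vector $d(p)=(N_s\langle s,p\rangle)_s$. Finally, put $n^*_s=-n_{-s}$, so that $d(\bs_c)^*=d(\ws_c)$.

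We use two facts on minimal graphs, valid for all non-zero periodic weights; see \cite[Theorem 3.12]{GK} and \cite[Section 3]{Gul}.
\begin{itemize}
\item[(N1)] The sides of the Newton polygon of $P$ correspond to the directions $s\in\cS$. The side of $s$ is a level set of $\langle s,\cdot\rangle$ and has lattice length $N_s$. Each vertex of the polygon comes from a single dimer configuration.
\item[(N2)] Deleting from $\GQ_1$ the vertices on the tracks of direction $s$ leaves a graph with exactly one dimer configuration.
\end{itemize}

\section{The spectral curve on the unit torus}\label{sec:torus}

This section proves Points 1 and 3 of Theorem~\ref{thm:phase}, for any periodic planar graph. We attach a current to each bounded solution. A maximum principle shows that the current of a real solution never vanishes, while a spectral flow argument shows that currents must balance. Only one configuration is compatible with both.

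\subsection{A one-sided maximum principle}

For two solutions $X,X'$, define $H_{X,X'}$ on $V\cup F$, up to an additive constant, by
\[
H_{X,X'}(v)-H_{X,X'}(f)=X(c)X'(c),\qquad c=(v,f).
\]
This is consistent around each quadrangle because the $2\times 2$ blocks of $U$ are orthogonal. Write $H_X=H_{X,X}$.

\begin{lem}\label{lem:max}
If $X$ is a real solution and $H_X|_V$ attains its supremum, then $X=0$.
\end{lem}

\begin{proof}
Let $h$ go from $v$ to $v'$. Put $a=X(h^-)$, $a'=X(\bar h^-)$ and $b=\eps_hX(h^+)$, so that $b=a\cos\vartheta_e+\eta_ha'\sin\vartheta_e$. Passing through the face on the left of $h$,
\[
H_X(v')-H_X(v)=a'^2-b^2=\frac{\cos\vartheta_e}{\sin^2\vartheta_e}\bigl((a^2+b^2)\cos\vartheta_e-2ab\bigr).
\]
Suppose that the supremum is attained at $v$. Since $\cos\vartheta_e>0$, every $h$ out of $v$ satisfies $ab>0$ or $a=b=0$. So $X$ vanishes either at all corners of $v$ or at none. In the second case, the product of the inequalities $\eps_hX(h^-)X(h^+)>0$ contradicts $\prod\eps_h=-1$. In the first case, the display shows that the supremum is also attained at all neighbors of $v$. We conclude by connectedness.
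\end{proof}

\subsection{Currents}

In this section we write $(z,w)=(e^{ik_1},e^{ik_2})$ and $U(k)=U(z,w)$. Let $E_k=\ker(I-U(k))$, so that $E_{-k}=\overline{E_k}$. The \emph{current} of $X\in E_k$ is
\[
j(X)=\sum_{e\in E_1}\nu(h)\bigl(|X(h^+)|^2-|X(h^-)|^2\bigr)\in\RR^2,
\]
where $h$ is either orientation of $e$. Let $W$ be the real vector space of real solutions that are finite sums $X=\sum_kX_k$ with $X_k\in E_k$, and set $j(X)=\sum_kj(X_k)$. The two components of $j$ are quadratic forms on $W$. We have $\dim W=\sum_k\dim_\CC E_k$, and
\begin{equation}\label{eq:reim}
j(X)=j(\re X)+j(\im X)\qquad\text{for }X\in E_k.
\end{equation}
Moreover, $j(\re X)=j(X)/2$ when $k\neq-k$.

\begin{lem}\label{lem:current}\leavevmode
\begin{enumerate}
\item For $X\in E_k$ and $l\in\{1,2\}$, we have $j_l(X)=-i\langle X,U(k)^{-1}\partial_lU(k)X\rangle$.
\item If $X\in W$ and $X\neq0$, then $j(X)\neq0$.
\end{enumerate}
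\end{lem}

\begin{proof}
1. Take $a,a',b$ as above, and put $r=\eta_h\sin\vartheta_e$ and $b'=a'\cos\vartheta_e-ra$. The contribution of $e$ to $-i\langle UX,\partial_lU\,X\rangle$ is
\[
\nu_l(h)\,r\,(\bar ba'+\bar b'a)=\nu_l(h)\bigl(2r\cos\vartheta_e\re(\bar aa')+r^2|a'|^2-r^2|a|^2\bigr)=\nu_l(h)(|b|^2-|a|^2).
\]

2. Write $H_X=\sum_{k,k'}H_{X_k,X_{k'}}$. When $k+k'\neq0$, translations multiply the increments of $H_{X_k,X_{k'}}$ by a non-trivial unitary character. For a suitable additive constant the same holds for the function itself, which is thus bounded. The sum $H^0$ of the terms with $k'=-k$ has periodic increments. Its increment from the left to the right of $h$ is $\sum_k(|X_k(h^+)|^2-|X_k(h^-)|^2)$, so $j_l(X)$ is its period along $\gamma_l$, up to sign.

Assume that $j(X)=0$. Then $H^0$ is periodic and $H_X$ is bounded. Choose $v\in V$ and $p_n\in\ZZ^2$ such that $H_X(v+p_n)\to\sup_VH_X$, and such that each $e^{ik\cdot p_n}$ has a limit $\lambda_k$. The translates $X(\cdot+p_n)$ converge to the real solution $X'=\sum\lambda_kX_k$, and $H_{X'}|_V$ attains its supremum at $v$. By Lemma~\ref{lem:max}, $X'=0$. As $|\lambda_k|=1$, every $X_k$ vanishes.
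\end{proof}

\begin{lem}\label{lem:flow}
If $P$ has a zero on $\TT^2$, then $0$ belongs to the convex hull of
\[
\mathcal J=\{j(X):\ X\in E_k\text{ for some }k,\ \|X\|=1\}.
\]
\end{lem}

\begin{proof}
Otherwise, since $\mathcal J$ is compact, there is $\mu\in\ZZ^2$ with $\mu\cdot j>0$ on $\mathcal J$. Let $k_0$ be a zero of $P$. By Rellich's theorem \cite[Chapter II]{Kato}, the analytic unitary family $U(k_0+t\mu)$, $t\in\RR$, has analytic orthonormal eigenvectors, with eigenvalues $e^{i\phi_l(t)}$ and $\phi_l$ real analytic. By Point 1 of Lemma~\ref{lem:current}, $\phi_l'(t)>0$ whenever $\phi_l(t)\in2\pi\ZZ$. Hence $N(t)=\sum_l\lfloor\phi_l(t)/2\pi\rfloor$ is non-decreasing, and it jumps at $t=0$. But $\sum_l\phi_l$ is constant by~\eqref{eq:SU}, and the spectrum is $2\pi$-periodic in $t$. So $N$ is periodic, a contradiction.
\end{proof}

\subsection{Zeros on the unit torus}

We need Calabi's theorem \cite{Cal}: two quadratic forms on $\RR^n$, $n\geq3$, with no common non-trivial zero have a positive definite linear combination.

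\begin{proof}[Proof of Point 1 of Theorem~\ref{thm:phase}]
Suppose that $P$ has a zero on $\TT^2$. By Lemma~\ref{lem:flow} and~\eqref{eq:reim}, there is a finite dimensional subspace $W'\subset W$ on which no combination of $j_1,j_2$ is positive definite. If $\dim W\geq3$, enlarge $W'$ to a finite dimension at least $3$. Point 2 of Lemma~\ref{lem:current} then contradicts Calabi's theorem. So $\dim W\le2$.

If $k=-k$, the matrix $U(k)$ is a rotation in even dimension, so $\dim E_k$ is even. Two cases remain. In the first, the zeros are $\pm k$ with $k\neq-k$, and $E_k$ is spanned by one unit vector $X$. Then $\mathcal J=\{j(X)\}$, so $j(X)=0$ by Lemma~\ref{lem:flow}. Thus $j(\re X)=0$, which contradicts Lemma~\ref{lem:current}. We are therefore in the second case: there is a single zero $k_0$, with $k_0=-k_0$, and $\dim W=2$.

The image by $j$ of the unit circle of $W$ is an ellipse, possibly degenerate. It avoids $0$, and its convex hull contains $0$. So it is a true ellipse surrounding $0$. Consequently, for every $x\in\RR^2\setminus\{0\}$, the form $x\cdot j$ is indefinite on $W$ and has negative determinant. Decompose $I-U(k_0+x)$ along $E_{k_0}\oplus E_{k_0}^\perp$. By Point 1 of Lemma~\ref{lem:current},
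\[
P(k_0+x)=-C\det\bigl(x\cdot j|_W\bigr)+O(|x|^3),\qquad C=\det\bigl((I-U(k_0))|_{E_{k_0}^\perp}\bigr).
\]
Here $C>0$ because $U(k_0)$ is real orthogonal. So the Hessian is positive definite.

By~\eqref{eq:Z}, $P$ has a zero in $\{\pm1\}^2$ exactly when $m(J)=0$, and it is positive at the other points of $\{\pm1\}^2$. Since $P$ is real on $\TT^2$ and has at most one zero, it is positive away from that zero.
\end{proof}

The next statement contains Point 3 of Theorem~\ref{thm:phase}.

\begin{prop}\label{prop:parity}
Suppose that $\C$ is irreducible as a set. Let $\Sigma$ be the compact Riemann surface normalizing it, with genus $g$. Let $\sigma,\kappa$ be the commuting involutions induced by $(z,w)\mapsto(1/z,1/w)$ and $(z,w)\mapsto(\bar z,\bar w)$. Then $\sigma\kappa$ has no fixed point. Moreover:
\begin{enumerate}
\item if the model is not critical, $\sigma$ has no fixed point and $g$ is odd;
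\item if it is critical, $P$ is irreducible, $\sigma$ has exactly two fixed points, which $\kappa$ exchanges, and $g$ is even.
\end{enumerate}
\end{prop}

\begin{proof}
Both $\sigma$ and $\sigma\kappa$ change the sign of the orders of $z$ and $w$, so they fix no point at infinity. Their fixed points therefore lie over $\TT^2$, and there are none if the model is not critical. If it is critical, $\C$ has an ordinary node on $\TT^2$, so $P$ is not a proper power. The two tangents at the node are non-real and conjugate. In logarithmic coordinates the central symmetry is $x\mapsto-x$, so $\sigma$ preserves each branch, while $\kappa$ exchanges them. Finally, if $\sigma$ has $r$ fixed points and the quotient has genus $g'$, the Riemann--Hurwitz formula gives $g=2g'-1+r/2$.
\end{proof}

\section{Fock's dimer model on an arbitrary curve}\label{sec:fock}

From now on $G$ is isoradial, except in Section~\ref{sec:free}. We define Fock's weights by residues, which makes sense on singular curves. We then show that every periodic Kasteleyn matrix on $\GQ$ has this form.

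\subsection{Definition and first properties}

A \emph{curve} is a projective scheme $\Sigma$ of pure dimension one without embedded points; let $\omega$ be its dualizing sheaf. A coherent sheaf $\cL$ is \emph{pure} if it has no non-zero section with finite support, and we write $\cL^\vee=\mathcal Hom(\cL,\omega)$. We use three standard facts \cite{Har}. The space $H^i(\cL^\vee)$ is dual to $H^{1-i}(\cL)$. The residues of a rational section of $\omega$ sum to zero. If $\cL'\subset\cL$ has finite colength, residues give a perfect pairing between $\cL/\cL'$ and $\cL'^\vee/\cL^\vee$.

\begin{defi}\label{def:datum}
A \emph{family} on a curve $\Sigma$ consists of disjoint finite sets $(B_s)_{s\in\cS}$ and of pure sheaves $\cL(n)$, $n\in\ZZ^\cS$, identified with one another on $\Sigma^\circ=\Sigma\setminus\bigcup B_s$. We require that, near $B_s$, the sheaf $\cL(n)$ depends only on $n_s$ and contains $\cL(n-\one_s)$ with colength one. Write $\cL_x=\cL(d(x))$.

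A family is a \emph{datum} if $H^0(\cL_x)=H^1(\cL_x)=0$ for every face $x$ of $\GQ$. It is \emph{periodic} if there are invertible functions $z,w$ on $\Sigma^\circ$ such that $\chi^p\cL(n)=\cL(n+d(p))$ for all $n$ and $p$.
\end{defi}

The main example is the following. Let $\Sigma$ be a compact Riemann surface of genus $g$ and $\cL$ a line bundle of degree $g-1$. Let $\alpha$ be a periodic map from tracks to $\Sigma$, giving different angles to tracks of different directions. Define divisors by $D(0)=0$ and $D(n)-D(n-\one_s)=\alpha(T^s_{n_s})$, and put $\cL(n)=\cL(D(n))$. Let $t$ be the point of the Jacobian associated with $\cL$ by Riemann's theorem, and set $\theta_x=\theta(t+D(d(x)))$. This family is a datum if and only if $\theta_x\neq0$ for every face $x$; we then call it a \emph{smooth datum}. It is periodic if and only if the divisors $D(d(p))$ are principal.

Consider any datum. For a black vertex $\bs$, the space $H^0(\cL_\bs)$ maps isomorphically onto each of the three lines $\cL_\bs/\cL_x$, where $x$ is a face adjacent to $\bs$. Choose a generator $\psi_\bs$. Dually, choose a generator $\varphi_\ws$ of $H^0(\cL_\ws^\vee)$. Let $\ws\bs$ be an edge, oriented from $\ws$ to $\bs$, whose left and right faces have Abel map $d(\ws)+\one_s$ and $d(\ws)+\one_{s'}$. The section $\varphi_\ws\psi_\bs$ of $\omega$ is regular outside $B_s\cup B_{s'}$. Writing $\Res_s$ for the sum of the residues on $B_s$, we get $\Res_s(\varphi_\ws\psi_\bs)=-\Res_{s'}(\varphi_\ws\psi_\bs)\neq0$. We define \emph{Fock's Kasteleyn matrix} by
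\[
K(\ws,\bs)=\frac1{\Res_s(\varphi_\ws\psi_\bs)}.
\]
Other choices of generators give the gauge equivalent matrices. We abbreviate $\psi_c=\psi_{\bs_c}$ and $\varphi_c=\varphi_{\ws_c}$.

\begin{lem}\label{lem:kernel}
We have $\sum_\bs K(\ws,\bs)\psi_\bs=0$ and $\sum_\ws\varphi_\ws K(\ws,\bs)=0$. The three sections in the first sum are pairwise independent, so this is their only linear relation up to scaling.
\end{lem}

\begin{proof}
Let $s$ be the direction of a track through $\ws$. Near $B_s$, the first sum is a section of $\cL(d(\ws)+\one_s)$. The corresponding face is on the left of one edge at $\ws$ and on the right of another. So $\Res_s$ of the product of the sum with $\varphi_\ws$ is $1-1=0$. The sum thus lies in $H^0(\cL_\ws)$, which is zero. The second identity is dual. Finally, given two neighbors of $\ws$, one of the three tracks through $\ws$ contains the first and not the second. In the corresponding quotient, the first section is non-zero and the second is zero.
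\end{proof}

For a smooth datum, let $E$ be the prime form. If the edge $\ws\bs$ lies on tracks with angles $a,a'$, the usual expressions of $\psi_\bs$ and $\varphi_\ws$ give
\[
\varphi_\ws\psi_\bs(u)=\frac{\theta(t+D(d(\bs))-u)\;\theta(t+D(d(\ws))+u)}{E(a,u)\,E(a',u)}.
\]
Taking the residue yields $K(\ws,\bs)=E(a,a')/(\theta_x\theta_{x'})$, up to a global sign, where $x,x'$ are the adjacent faces. These are the weights of \cite{Fock}; see also \cite{BCdT}. For $h$ going from $v$ to $v'$, with $f$ on its right and $f'$ on its left, let $\alpha,\alpha',\beta,\beta'$ be the angles of $T_{h^-},T'_{h^-},T_{h^+},T'_{h^+}$. Then
\begin{equation}\label{eq:Ytheta}
\begin{gathered}
Y_e=-\frac{E(\alpha,\beta)E(\alpha',\beta')}{E(\alpha,\beta')E(\beta,\alpha')}\frac{\theta_v\theta_{v'}}{\theta_f\theta_{f'}},\\
Y_v=\prod_{h\text{ out of }v}\frac{E(\alpha,\beta')\,\theta_f}{E(\alpha,\alpha')\,\theta_{y_e}},\qquad
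Y_{f'}=\prod_{f'\text{ left of }h}\frac{E(\alpha,\beta)\,\theta_v}{E(\alpha,\alpha')\,\theta_{y_e}}.
\end{gathered}
\end{equation}

\begin{rem}\label{rem:bloch}
For a periodic datum, $K$ is periodic if we choose the generators so that
\begin{equation}\label{eq:bloch}
\psi_{c+p}=\chi^p\psi_c,\qquad\varphi_{c+p}=\chi^{-p}\varphi_c.
\end{equation}
Conversely, if $K=I-U$ is periodic, then~\eqref{eq:bloch} holds after multiplying $z,w$ by constants. Indeed, $\psi_{c+p}$ is a constant multiple of $\chi^p\psi_c$. By Lemma~\ref{lem:kernel}, the constant is the same at the three neighbors of each white vertex, hence everywhere. The identity for $\varphi$ follows from $K(\ws_c,\bs_c)=1$.

So $(z,w)$ maps $\Sigma^\circ$ to the spectral curve. For a smooth datum, we say that $\Sigma$ \emph{normalizes the spectral curve} if $P$ is irreducible and this map is birational.
\end{rem}

\subsection{Generation by the sections $\psi_c$}

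Fix $p_0\in\ZZ^2$ with $\langle s,p_0\rangle\neq0$ for all $s$, and let $n_0$ be the positive part of the vector $d(p_0)$.

\begin{lem}\label{lem:chain}
Consider a family with sections $\psi_\bs\in H^0(\cL_\bs)$ that are non-zero in the three quotients $\cL_\bs/\cL_x$. Suppose that $H^1(\cL(Nn_0))=0$ for some $N\geq1$. Then $H^1(\cL(0))=0$. If moreover $H^0(\cL(0))=0$, then $H^0(\cL(Nn_0))$ has a basis made of sections $\psi_c$.
\end{lem}

\begin{proof}
Join $v_0$ to $v_0+Np_0$ by a path of corners $c_1,\dots,c_r$ crossing each train-track at most once. Let $s_i$ be the direction of the $i$-th track, oriented along the path. Then $\langle s_i,p_0\rangle>0$. Put $n_i=\one_{s_1}+\dots+\one_{s_i}$ for $i\geq1$, so that $n_r=Nn_0$. By~\eqref{eq:abel}, $d(\bs_{c_i})=n_i-\sum_{l<i}\one_{-s_l}$, and no $-s_l$ equals $s_i$. So $\psi_{c_i}$ belongs to $H^0(\cL(n_i))$ and not to $H^0(\cL(n_i-\one_{s_i}))$. Therefore
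\[
h^0(\cL(0))+r\leq h^0(\cL(Nn_0))=h^0(\cL(0))-h^1(\cL(0))+r,
\]
and both claims follow.
\end{proof}

The lemma also applies to the \emph{dual family} $n\mapsto\cL(n^*)^\vee$, with $B_{-s}$ in place of $B_s$ and $\varphi_c$ in place of $\psi_c$. Consider the following property of a datum.
\begin{itemize}
\item[(G)] On $\Sigma^\circ\cup B_s$, the sheaf $\cL(n)$ is generated by the $\psi_c$ with $d_s(\bs_c)\leq n_s$, and $\cL(n)^\vee$ is generated by the $\varphi_c$ with $d_s(\ws_c)\geq n_s$.
\end{itemize}

\begin{lem}\label{lem:G}
Every smooth periodic datum satisfies \emph{(G)}.
\end{lem}

\begin{proof}
For large $N$, the line bundle $\cL(Nn_0)$ has no $H^1$ and no base point. By Lemma~\ref{lem:chain}, the $\psi_c$ generate it on $\Sigma^\circ$. There, each $\psi_c$ is an invertible multiple of a translate with arbitrarily small $d_s$. At $a\in B_s$, take the largest $j\leq n_s$ with $\alpha(T_j^s)=a$. Then $\psi_\bs$ generates $\cL(n)$ at $a$ for any $\bs$ on $T_j^s$. The second statement is the first one for the dual family.
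\end{proof}

\subsection{Every periodic model is a Fock model}

Let $\overline\C$ be the closure of the scheme $\{P=0\}$ in the toric surface of its Newton polygon. It avoids the fixed points of the torus action.

\begin{prop}\label{prop:exist}
Every periodic Kasteleyn matrix $K$ on $\GQ$ is gauge equivalent to Fock's matrix of a periodic datum on $\overline\C$ satisfying \emph{(G)}.
\end{prop}

\begin{proof}
\emph{The affine part.} Let $R=\CC[z^{\pm1},w^{\pm1}]$. Let $M$ be the $R$-module generated by symbols $\psi_\bs$, with $\chi^p\psi_\bs=\psi_{\bs+p}$ and one relation $\sum_\bs K(\ws,\bs)\psi_\bs=0$ for each $\ws$. It is presented by a square matrix of determinant $P\ne0$, so it is a pure sheaf on $\C$. Trivialize the $2$-forms by $dz\wedge dw/(zw)$. By adjunction, $M^\vee=\Ext^1_R(M,R)$ is presented by the transposed matrix. That is, it is generated by symbols $\varphi_\ws$, with $\chi^{-p}\varphi_\ws=\varphi_{\ws+p}$ and one relation $\sum_\ws\varphi_\ws K(\ws,\bs)=0$ for each $\bs$.

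\emph{The points at infinity.} Fix a direction $s$, and a basis $(p,q)$ of $\ZZ^2$ with $\langle s,p\rangle=1$ and $\langle s,q\rangle=0$. Put $\xi=\chi^{-p}$, $\zeta=\chi^q$ and $A=\CC[\xi,\zeta^{\pm1}]$. By (N1), the spectra of these rings cover $\overline\C$. Let $B_s=\overline\C\cap\{\xi=0\}$.

Let $S_j$ be the set of vertices strictly between $T_j=T^s_j$ and $T_{j+1}$. Give \emph{level} $j$ to the vertices of $T_j\cup S_j$. A white vertex of $S_j$ has all its neighbors at level $j$. A white vertex of $T_j$ has two neighbors on $T_j$ and one at level $j-1$. Hence the part $K_j(\zeta)$ of $K$ joining vertices of level $j$, taken modulo $q$, is block triangular. The block of $S_j$ is invertible over $\CC[\zeta^{\pm1}]$ by (N2). The block of $T_j$ is cyclic, and its determinant is a unit times $\zeta-\zeta_j$ for some $\zeta_j\in\CC^*$.

The generators and relations of levels $j-N_s+1,\dots,j$ form a square matrix $\widetilde K$ over $A$. Modulo $\xi$ it is block triangular, with determinant $\prod_i\det K_i\neq0$. So the $A$-module it presents is pure and has no $\xi$-torsion. It is therefore the submodule $M_j\subset M$ spanned by the $\psi_\bs$ with $d_s(\bs)\leq j$. The quotient $M_j/M_{j-1}$ is presented by $K_j$. It is a line, in which every $\psi_\bs$ with $\bs\in T_j$ is non-zero.

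The $2$-forms on this chart are generated by $d\xi\wedge d\zeta/\zeta=\pm\xi\,dz\wedge dw/(zw)$. So $M_j^\vee$ is generated over $A$ by the $\xi\varphi_\ws=\varphi_{\ws+p}$, for $\ws$ of level $j-N_s+1,\dots,j$. It is thus spanned by the $\varphi_\ws$ of level at least $j+1$. The relations at the black vertices of $S_j$ show that it also contains $\varphi_\ws$ for $\ws\in S_j$. Hence $M_j^\vee$ is spanned by the $\varphi_\ws$ with $d_s(\ws)\geq j$. The line $M_{j-1}^\vee/M_j^\vee$ is spanned by the $\varphi_\ws$ with $\ws\in T_j$. They are all non-zero in it, by the relations at the black vertices of $T_j$.

Gluing the modules $M_{n_s}$ defines a periodic family $\cL(n)$ on $\overline\C$, with the generation property (G). Both this family and its dual have sections as in Lemma~\ref{lem:chain}.

\emph{Vanishing of cohomology.} Every component of $\overline\C$ meets some $B_s$, where $\chi^{p_0}$ has a zero or a pole. So $\chi^{p_0}:\overline\C\to\mathbb P^1$ is finite, and its divisors of zeros and of poles are ample. The sheaves $\cL(Nn_0)$ and $\cL(Nn_0^*)^\vee$ are twists of $\cL(0)$ and $\cL(0)^\vee$ by $N$ times these divisors, so their $H^1$ vanishes for large $N$. Lemma~\ref{lem:chain}, applied to both families, shows that $\cL(0)=\cL_{v_0}$ has no cohomology.

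If $H^0(\cL_x)=0$ and $\bs$ is adjacent to the face $x$, then $H^0(\cL_\bs)=\CC\psi_\bs$. So $H^0$ also vanishes at the two other faces adjacent to $\bs$, and by connectedness at all faces. All the $\cL_x$ have Euler characteristic zero, so the family is a datum. By Lemma~\ref{lem:kernel}, the rows of its Fock matrix are proportional to those of $K$.
\end{proof}

If $\overline\C$ is smooth, it is connected because it is an ample divisor, and the $\cL(n)$ are line bundles. The datum of Proposition~\ref{prop:exist} is then smooth.

\section{Classification of (frustrated) Ising models}\label{sec:classification}

We state the three conditions for a general datum, prove that they are necessary and then that they are sufficient, and finally specialize to low genus.

\begin{defi}\label{def:PRS}
We say that a datum satisfies
\begin{itemize}
\item[(P)] if there are an involution $\sigma$ of $\Sigma$ with $\sigma(B_s)=B_{-s}$, and isomorphisms $\lambda:\sigma^*\cL(n)\to\cL(n^*)^\vee$, $n\in\ZZ^\cS$, that agree on $\Sigma^\circ$;
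\item[(R)] if there are an anti-holomorphic involution $\kappa$ of $\Sigma$ preserving each $B_s$, and isomorphisms $\overline{\kappa^*\cL(n)}\to\cL(n)$ that agree on $\Sigma^\circ$;
\item[(S)] if $Y_e<0$ for every $e\in E$ and $Y_v<0$ for every $v\in V$.
\end{itemize}
\end{defi}

For a smooth datum, compare the supports of the quotients $\cL(n)/\cL(n-\one_s)$. Since the opposite of $T_j^s$ is $T^{-s}_{1-j}$, we recover the conditions of the introduction. Under (R), conjugating the relations of Lemma~\ref{lem:kernel} shows that $K$ is gauge equivalent to $\overline K$. All face-weights are then real, so (S) is a condition on signs only.

\subsection{Necessity}

\begin{prop}\label{prop:nec}
Consider an Ising-dimer model with periodic real couplings. Conditions \emph{(P)}, \emph{(R)} and \emph{(S)} hold for the datum of Proposition~\ref{prop:exist}. They also hold for any smooth periodic datum which gives this model and normalizes its spectral curve.
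\end{prop}

\begin{proof}
Condition (S) is read off~\eqref{eq:YIsing}. In both cases, choose the generators so that $K=I-U$ is the Ising matrix and~\eqref{eq:bloch} holds. Central symmetry and complex conjugation induce involutions $\sigma,\kappa$ of $\Sigma$, with $\sigma(B_s)=B_{-s}$ and $\kappa(B_s)=B_s$.

The relations are $\psi=U\psi$ and $\varphi=U^{T}\varphi$. As $U^T=U^{-1}$, the second set is equivalent to $\varphi=U\varphi$. For the datum of Proposition~\ref{prop:exist}, the presentations of $M$ and $M^\vee$ show that $\sigma^*\psi_c\mapsto\varphi_c$ defines an isomorphism $\lambda$ on $\Sigma^\circ$. For a smooth datum, $\varphi(u)$ and $\psi(\sigma u)$ are Bloch solutions with the same multipliers. Since $P$ is irreducible, the space of such solutions is a line for generic $u$. So $\sigma^*\psi_c\mapsto\varphi_c$ defines a non-zero rational homomorphism $\lambda$.

In both cases (G) holds, and $d_s(\bs_c)\leq n_s$ is equivalent to $d_{-s}(\ws_c)\geq n^*_{-s}$. Thus $\lambda$ sends generators of $\sigma^*\cL(n)$ to generators of $\cL(n^*)^\vee$ at every point. This proves (P). Since $U$ is real, the same argument applies to $\overline{\kappa^*\psi_c}\mapsto\psi_c$ and proves (R).
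\end{proof}

\subsection{Sufficiency}

\begin{prop}\label{prop:suf}
If a periodic datum satisfies \emph{(P)} and \emph{(S)}, its Fock matrix is gauge equivalent to an Ising-dimer model with periodic real couplings, and $\sinh^22J_e=-Y_e$, $\delta_f=-\sgn Y_f$. Moreover, in the variables of the Ising characteristic polynomial, $\chi^p\circ\sigma=\chi^{-p}$.
\end{prop}

\begin{proof}
Since $d(\bs_c)^*=d(\ws_c)$, we may take $\varphi_c=\lambda(\sigma^*\psi_c)$. Multiplying $\psi_c$ by $a$ then multiplies $K(\ws_c,\bs_c)$ by $a^{-2}$, so we can arrange $K=I-U$. Lemma~\ref{lem:kernel} gives $\psi=U\psi$ and $\varphi=U^T\varphi$. Applying $\lambda\sigma^*$ to the first relation gives $\varphi=U\varphi$.

Let $U_e$ be the block of $U$ with rows $h^+,\bar h^+$ and columns $h^-,\bar h^-$. The pair $(\varphi_{h^-},\varphi_{\bar h^-})$ is fixed by $U_e^TU_e$. It is linearly independent by Lemma~\ref{lem:kernel}, so $U_e^TU_e=I$. Therefore
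\[
U_e=\begin{pmatrix}a&b\\ \mp b&\pm a\end{pmatrix},\qquad a^2+b^2=1,\qquad Y_e=-\frac{b^2}{a^2}.
\]
The condition $Y_e<0$ forces $a$ and $b$ to be real. Define $|J_e|$ by $\sinh2|J_e|=|b/a|$, so that $|a|=\cos\vartheta_e$ and $|b|=|\sin\vartheta_e|$. Now $Y_f$ is real, and we put $\delta_f=-\sgn Y_f$. Since $Y_v<0$, the identities~\eqref{eq:YIsing} hold for any signs of the couplings with frustration function $\delta$.

These signs can be chosen periodic if $\prod_{f\in F_1}\delta_f=1$, by \cite[Section 2.2]{dTR}. By Remark~\ref{rem:bloch}, $K$ is periodic in some gauge, so
\[
\prod_{e\in E_1}Y_e\prod_{v\in V_1}Y_v=\prod_{f\in F_1}Y_f.
\]
Taking signs and using $|V_1|-|E_1|+|F_1|=0$ gives the required identity.

Finally, $U$ and the periodic Ising matrix are real, gauge equivalent, and their entries have the same moduli. They therefore coincide after changing the signs of some $\psi_c$. Then~\eqref{eq:bloch} and $\varphi_c=\lambda(\sigma^*\psi_c)$ give $\chi^p\circ\sigma=\chi^{-p}$.
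\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Points 1 and 2 follow from Propositions~\ref{prop:exist}, \ref{prop:nec} and~\ref{prop:suf}, together with~\eqref{eq:Ytheta}. Point 3 is Proposition~\ref{prop:parity}.
\end{proof}

\subsection{Genus 0 and genus 1}

In genus 0, Theorem~\ref{thm:main} lets us choose a coordinate with $\sigma(\zeta)=-\zeta$ and $\kappa(\zeta)=1/\bar\zeta$. The angles lie on the unit circle, and $\sinh2|J_e|=|\tan(\frac12\arg(\beta/\alpha))|$. All these models are critical.

\begin{proof}[Proof of Point 1 of Corollary~\ref{cor:genus1}]
The divisor of $\chi^p$ is $-D(d(p))$. When the torus normalizes the spectral curve, the degree of $\chi^p$ is given by (N1) and leaves no room for cancellation in this divisor. So tracks of different directions have different angles, and Theorem~\ref{thm:main} applies.

The involution $\kappa$ fixes the angles. We can thus write $\Sigma=\CC/\Lambda$ and $\kappa(u)=\bar u$, with $\Lambda=\ZZ+\tau\ZZ$ and $\re\tau\in\{0,\frac12\}$. The involution $\sigma$ has no fixed point and commutes with $\kappa$, so it is the translation by a half-period $\rho$ with $\bar\rho=\rho$ modulo $\Lambda$. The map $u\mapsto\bar u+\rho$ has no fixed point, so $\rho\notin i\RR+\Lambda$. If $\re\tau=\frac12$, the only candidate is $\rho=\frac12$, which lies in $i\RR+\Lambda$. Hence $\tau\in i\RR$, the torus is maximal, and $\rho\in\{\frac12,\frac{1+\tau}2\}$.

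The line bundle $\cL$ has degree zero, so $\sigma^*\cL\simeq\cL$, and (P) reads $2t\in\Lambda$. The non-vanishing of $\theta_v$ and $\theta_f$ excludes $t=\frac{1+\tau}2$ and $t=\frac{1+\tau}2+\rho$. This leaves
\[
(\rho,t)\in\Bigl\{\bigl(\tfrac12,0\bigr),\ \bigl(\tfrac12,\tfrac12\bigr),\ \bigl(\tfrac{1+\tau}2,\tfrac12\bigr),\ \bigl(\tfrac{1+\tau}2,\tfrac\tau2\bigr)\Bigr\},
\]
with real angles and $\alpha(T')=\alpha(T)+\rho$. These are the conclusions that \cite{dTR} draws from genericity. What remains is the analysis of (S) in \cite[Sections 4.2 and 4.4]{dTR}, which does not use genericity. It removes the last pair and yields the stated classification.
\end{proof}

\section{Phase transition}\label{sec:phase}

We first describe the singularity of the free energy on a general graph, and then apply the result to the models~\eqref{eq:table}.

\subsection{The free energy}\label{sec:free}

\begin{proof}[Proof of Point 2 of Theorem~\ref{thm:phase}]
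We first check the classical formula
\begin{equation}\label{eq:free}
2\Fs(J)=|V_1|\log2+\sum_{e\in E_1}\log\cosh2J_e+\int_{\TT^2}\log P,
\end{equation}
where the integral is for the Haar probability measure. Apply~\eqref{eq:Z} to $G_n$, and let $Z_+$ be the sum of its four partition functions. The largest of the four numbers $|Z_+-2Z_{ab}|$ lies between $Z_+/2$ and $Z_+$, and $Z_+=Z(G_n)e^{O(n)}$. The characteristic polynomial of $G_n$ at $(\pm1,\pm1)$ is the product of $P$ over the grid $\{z^n=\pm1,\ w^n=\pm1\}$. So we need the limit of the largest of four Riemann sums of $\log P$. Each has upper limit at most the integral, by upper semicontinuity. By Point 1, one of the grids stays at distance at least $\pi/n$ from the possible zero, where the singularity is logarithmic. Its Riemann sums converge to the integral. This proves~\eqref{eq:free}, and with it analyticity at non-critical $J$.

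Near a critical $J$, the maximum in the definition of $m$ is attained by a single $Z_{ab}$, so $m$ is analytic. Let $k_0$ be the zero. By~\eqref{eq:Z}, $r=P(k_0)$ is $m^2$ times a positive analytic function. The function $x\mapsto P(k_0+x)$ is even for all $J$, and its Hessian at $0$ is positive definite. The analytic Morse lemma with parameters gives coordinates $y$ in which $P=r+|y|^2$.

The integral outside a small disc $\{|y|^2\leq\epsilon\}$ is analytic in $J$. The integral inside is $\int_0^\epsilon\log(r+t)\,g(t,J)\,dt$, with $g$ analytic and positive. Put $\Gamma(t,J)=\int_{-r}^tg(t',J)\,dt'$, which is $r+t$ times a positive analytic function. Integrating by parts, the integral equals an analytic function minus $\Gamma(0,J)\log r$. This is the stated expansion.

Finally, each of the four functions $Z_{00}+Z_{01}+Z_{10}+Z_{11}-2Z_{ab}$, evaluated at $\beta J$, is a real linear combination of real exponentials in $\beta$ and is non-zero at $\beta=0$. So it has finitely many real roots, each of finite order. At each of them $m^2\log|m|$ fails to be smooth.
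\end{proof}

\subsection{The genus 1 families}

The parameterization by $\Sigma$ need not be birational in Point 2 of Corollary~\ref{cor:genus1}. The next lemma takes care of this.

\begin{lem}\label{lem:power}
For a smooth periodic datum, $P$ is a monomial times $P_0^\ell$. Here $P_0$ is the irreducible polynomial vanishing on the image of $\Sigma^\circ$, and $\ell$ is the degree of the map $(z,w)$ onto this image.
\end{lem}

\begin{proof}
For large $N$, the sections of $\cL(Nn_0)$ take arbitrary values at any $\ell$ given points. By Lemma~\ref{lem:chain}, the $\ell$ points of a generic fiber give $\ell$ independent Bloch solutions. So $P_0^\ell$ divides $P$. The function $\chi^p$ has degree $\sum_sN_s\max(\langle s,p\rangle,0)$ on $\Sigma$. With (N1), this shows that the Newton polygons of $P_0^\ell$ and $P$ have the same width in every direction. Hence the quotient is a monomial.
\end{proof}

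\begin{proof}[Proof of Point 2 of Corollary~\ref{cor:genus1}]
Let $T$ range over the train-tracks of $G_1$, each with one chosen orientation, and put $n_T(p)=\langle s(T),p\rangle$. The sum of the $n_T(p)$ is even because the quad-graph is bipartite. As $\alpha(T')=\alpha(T)+\rho$, the datum is periodic by Abel's theorem. By Lemma~\ref{lem:power}, $\C$ is irreducible as a set.

Let $0<k<1$. If the model were critical, Proposition~\ref{prop:parity} would give $\ell=1$ and an even genus, whereas $\Sigma$ has genus 1. So $P>0$ on $\TT^2$. The component of the complement of the amoeba containing the origin has order $(0,0)$, by central symmetry. It is bounded because this point is interior to the Newton polygon.

Now take $\rho=\frac12$ and real angles. At $k=0$ the face-weights are those of the genus 0 datum with coordinate $\zeta=e^{2\pi iu}$ and angles $a_T=e^{2\pi i\alpha(T)}$. So $\C$ has genus 0. By Proposition~\ref{prop:parity}, the model is critical, $\ell=1$, and the fixed point $\zeta=0$ of $\sigma$ lies over the node $(z_0,w_0)$. The couplings are analytic in $k^2$. By Theorem~\ref{thm:phase}, it remains to show that $m$ has exact order $k^2$.

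For $k>0$, comparing divisors and using $\chi^p\circ\sigma=\chi^{-p}$, we get
\[
\chi^p(u)=\pm\prod_T\Bigl(\frac{\theta_2}{\theta_1}\bigl(\pi(u-\alpha(T))\bigr)\Bigr)^{n_T(p)},
\]
with Jacobi's theta functions of nome $q=k^2/16+O(k^4)$. For real $x$, the point $u=x+\frac\tau2$ is sent to a real point of $\C$. There $|\theta_2/\theta_1|$ becomes $\theta_3/\theta_4$, and $(\theta_3/\theta_4)(\pi x)=1+4q\cos2\pi x+O(q^2)$. Therefore
\[
\log|\chi^p|=\frac{k^2}4\re\bigl(e^{2\pi ix}L(p)\bigr)+O(k^4),\qquad L(p)=\sum_T\frac{n_T(p)}{a_T}.
\]
At $k=0$ we have $\chi^p=\pm\prod_T\bigl(\frac{\zeta+a_T}{\zeta-a_T}\bigr)^{n_T(p)}$, whose logarithmic derivative at $\zeta=0$ is $2L(p)$. The branches of the node are smooth, so $L(p)\neq0$ for some $p$.

For a suitable $x$, the curve thus has a real point at distance of exact order $k^2$ from a point of $\{\pm1\}^2$. For small $k$ the latter is $(z_0,w_0)$, since $P$ does not vanish at the three others. Write the real point as $(z_0e^{x_1},w_0e^{x_2})$. Taylor's formula and central symmetry give
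\[
0=P(z_0,w_0)-Q(x_1,x_2)+o(x_1^2+x_2^2),
\]
where $Q$ is positive definite by Theorem~\ref{thm:phase}. So $P(z_0,w_0)$ has exact order $k^4$, and by~\eqref{eq:Z}, $m$ has exact order $k^2$.
\end{proof}

\section{Example: a non-maximal spectral curve}\label{sec:example}

Draw the triangular lattice with horizontal rows. Give the coupling $J_0$ to horizontal edges. Give the slanted edges the couplings $J_1$ and $J_2$ in alternating layers. The periods are one horizontal step and two rows. Write $s_i=\sinh2J_i$, $c_i=\cosh2J_i$, $a=e^{4J_0}$ and $y=(z+2+z^{-1})/4$. We claim that
\begin{equation}\label{eq:ex}
\frac{(c_0c_1c_2)^2}4\,P=a(c_1^2-y)(c_2^2-y)+\frac{y^2}a+2y(1-y)-s_1s_2\,y\,(w+w^{-1}).
\end{equation}

Indeed, by (N1) the Newton polygon has vertices $(\pm2,0)$ and $(\pm1,\pm1)$. By reflection and central symmetry, $P=Q(y)-L(y)(w+w^{-1})$ with $\deg Q=2$ and $\deg L\leq1$. The graph $G_1$ has two vertices, and
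\[
Z_{00}=4e^{2J_0}\cosh(2J_1+2J_2),\quad Z_{01}=4e^{2J_0}\cosh(2J_1-2J_2),\quad Z_{10}=Z_{11}=4e^{-2J_0}.
\]
So~\eqref{eq:Z} determines $Q$ and $L$ at $y=0$ and $y=1$. The coefficient of $z^2$ comes from a single term of the determinant, made of one cycle along each row, and equals $\pm s_0^2/(c_0c_1c_2)^2$. The sign does not depend on the couplings. It is $+$, because for $J_1=J_2$ the period can be halved and the coefficient is a square. These five values agree with~\eqref{eq:ex}.

\begin{prop}
Take $e^{4J_0}=\frac12$, $\sinh2J_1=1$ and $\sinh2J_2=2$. The model is critical and frustrated at every face. Its spectral curve is irreducible, and its only singularity is an isolated real node. The normalization has genus $2$ and exactly one real component, so it is not maximal.
\end{prop}

\begin{proof}
Each face has exactly one negative coupling. By~\eqref{eq:ex}, the curve is
\[
4y\,(w+w^{-1})=y^2-3y+10.
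\]
Its discriminant in $w$ is $(y^2-3y+10)^2-64y^2=(y-1)(y-10)(y^2+5y+10)$. The factor $y-1=(z-1)^2/4z$ gives a double root, which is the node at $(1,1)$. The other factors give six simple roots in $z$. Two of them, $19\pm\sqrt{360}$, are real. The other four are not, since $y^2+5y+10$ has no real root. So the curve is irreducible and has no other singular point in $(\CC^*)^2$. Its normalization is the real hyperelliptic curve
\[
\eta^2=(z^2-38z+1)\bigl((z+1)^4+20z(z+1)^2+160z^2\bigr).
\]
This curve has genus 2 and two real branch points, hence a single real component. A maximal curve of genus 2 has three.
\end{proof}

\begin{thebibliography}{BCdT}

\bibitem[AU]{AU} G.~Athanasopoulos and D.~Ueltschi. Kac--Ward solution of the 2D classical and 1D quantum Ising models. \emph{Ann. Henri Poincar\'e}, 2025.

\bibitem[Bax]{Bax} R.~J. Baxter. Free-fermion, checkerboard and $Z$-invariant lattice models in statistical mechanics. \emph{Proc. Roy. Soc. London A} 404, 1986.

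\bibitem[BC]{BC} R.~Ben Al\`i Zinati and A.~Codello. A universal emulator for planar Ising lattices. arXiv:2607.05308, 2026.

\bibitem[BCdT]{BCdT} C.~Boutillier, D.~Cimasoni and B.~de Tili\`ere. Minimal bipartite dimers and higher genus Harnack curves. \emph{Probab. Math. Phys.} 4, 2023.

\bibitem[BdTR]{BdTR} C.~Boutillier, B.~de Tili\`ere and K.~Raschel. The $Z$-invariant Ising model via dimers. \emph{Probab. Theory Related Fields} 174, 2019.

\bibitem[Cal]{Cal} E.~Calabi. Linear systems of real quadratic forms. \emph{Proc. Amer. Math. Soc.} 15, 1964.

\bibitem[CDC]{CDC} D.~Cimasoni and H.~Duminil-Copin. The critical temperature for the Ising model on planar doubly periodic graphs. \emph{Electron. J. Probab.} 18, 2013.

\bibitem[CF]{CF} S.~Cho and M.~P.~A. Fisher. Criticality in the two-dimensional random-bond Ising model. \emph{Phys. Rev. B} 55, 1997.

\bibitem[Che]{Che} D.~Chelkak. Ising model and s-embeddings of planar graphs. arXiv:2006.14559.

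\bibitem[CS]{CS} D.~Chelkak and S.~Smirnov. Universality in the 2D Ising model and conformal invariance of fermionic observables. \emph{Invent. Math.} 189, 2012.

\bibitem[Dol]{Dol} A.~Doliwa. The C-(symmetric) quadrilateral lattice, its transformations and the algebro-geometric construction. \emph{J. Geom. Phys.} 60, 2010.

\bibitem[dTR]{dTR} B.~de Tili\`ere and L.~Rey. Classification of (non)-frustrated 2D Ising models in genus 1 on isoradial graphs. arXiv:2602.13526, 2026.

\bibitem[Dub]{Dub} J.~Dub\'edat. Exact bosonization of the Ising model. arXiv:1112.4399.

\bibitem[Foc]{Fock} V.~V. Fock. Inverse spectral problem for GK integrable system. arXiv:1503.00289.

\bibitem[Geo]{Geo} T.~George. Spectral transform for the Ising model. arXiv:2402.07413.

\bibitem[GGK]{GGK} T.~George, A.~B. Goncharov and R.~Kenyon. The inverse spectral map for dimers. arXiv:2207.10146.

\bibitem[GK]{GK} A.~B. Goncharov and R.~Kenyon. Dimers and cluster integrable systems. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 46, 2013.

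\bibitem[Gul]{Gul} D.~R. Gulotta. Properly ordered dimers, $R$-charges, and an efficient inverse algorithm. arXiv:0807.3012.

\bibitem[Har]{Har} R.~Hartshorne. \emph{Residues and Duality}. Lecture Notes in Math. 20, Springer, 1966.

\bibitem[Hou]{Hou} R.~M.~F. Houtappel. Order-disorder in hexagonal lattices. \emph{Physica} 16, 1950.

\bibitem[Kat]{Kato} T.~Kato. \emph{Perturbation Theory for Linear Operators}. Springer, 1966.

\bibitem[KO]{KO} R.~Kenyon and A.~Okounkov. Planar dimers and Harnack curves. \emph{Duke Math. J.} 131, 2006.

\bibitem[KS]{KS} R.~Kenyon and J.-M. Schlenker. Rhombic embeddings of planar quad-graphs. \emph{Trans. Amer. Math. Soc.} 357, 2005.

\bibitem[Li1]{Li12} Z.~Li. Critical temperature of periodic Ising models. \emph{Comm. Math. Phys.} 315, 2012.

\bibitem[Li2]{Li14} Z.~Li. Spectral curve of periodic Fisher graphs. arXiv:1008.3936.

\bibitem[TWZ]{TWZ} D.~Treumann, H.~Williams and E.~Zaslow. Kasteleyn operators from mirror symmetry. arXiv:1810.05985.

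\bibitem[Wan]{Wan} G.~H. Wannier. Antiferromagnetism. The triangular Ising net. \emph{Phys. Rev.} 79, 1950.

\end{thebibliography}

\end{document}
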